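\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\la=\lambda
\let\e=\varepsilon
\let\si=\sigma
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}
\title[Separated bumps and one-weight estimates]
{On the equivalence of separated bump theorems and one-weight estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary sublinear operator, we show that the one-weight bound $[v]_{A_p}^{\alpha}$ and the two-weight inequality under separated $L(\log L)^{p\alpha-1}$ bumps are equivalent, up to an arbitrarily small increase of the exponent. A similar equivalence holds for general mixed $A_p$--$A_\infty$ bounds. In particular, a linear $A_2$ bound alone implies the separated logarithmic bump theorem in $L^2$. We also show that it does not imply the full separated bump conjecture.
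\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a sublinear operator on $\R^n$ and let $1<p<\infty$. We study conditions on two weights $w,\si$ which guarantee that
\begin{equation}\label{two}
\|T(f\si)\|_{L^p(w)}\lesssim\|f\|_{L^p(\si)}.
\end{equation}

Write $f_Q$ for the average of $f$ over a cube $Q$, and set
$$[w,\si]_{A_p}=\sup_Qw_Q(\si_Q)^{p-1},\qquad v'=v^{1-p'},\qquad [v]_{A_p}=[v,v']_{A_p}.$$
In the one-weight case $(w,\si)=(v,v')$, a great many operators are known to satisfy
\begin{equation}\label{one}
\|T\|_{L^p(v)}\lesssim[v]_{A_p}^{\alpha}\qquad(v\in A_p).
\end{equation}
The model result is the $A_2$ theorem of T. Hyt\"onen \cite{H}: for Calder\'on--Zygmund operators and $p=2$ one can take $\alpha=1$.

For independent weights the averages in $[w,\si]_{A_p}$ must be enlarged. The usual replacement is the Orlicz average $\|f\|_{A,Q}=\inf\{t>0:(A(|f|/t))_Q\le1\}$, where $A$ is a Young function. Joint bump conditions enlarge both averages at once, see \cite{L1,NRTV}. Separated bump conditions enlarge one at a time, as in
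$$[w,\si]_{\sep,A}=\sup_Q\|w\|_{A,Q}(\si_Q)^{p-1}+\sup_Qw_Q\|\si\|_{A,Q}^{p-1}<\infty.$$
We write $[w,\si]_{\sep,b}$ when $A(t)=t\log^b(e+t)$.

For Calder\'on--Zygmund operators, D. Cruz-Uribe, A. Reznikov and A.~Volberg \cite{CRV} proved that separated logarithmic bumps suffice. They conjectured that the same is true for all Young functions with the natural integrability, which for $p=2$ is $\int^\infty dt/A(t)<\infty$. Further separated conditions were found in \cite{La,Li,TV}, and by R. Rahm and S. Spencer \cite{RS} and A. Lerner \cite{L3}. Recently Y. Zhou \cite{Z} proved the conjecture in $L^2$ and discussed other exponents.

All these proofs rely on a dyadic model of the operator. It is well known that a bump theorem implies \eqref{one} through the reverse H\"older inequality, so bump theorems appear to be the stronger statements. In the opposite direction, C.~Neugebauer's theorem \cite{N} applies to every operator, but it requires the much more restrictive power bumps $A(t)=t^r$, $r>1$.

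In this paper we prove that, on the logarithmic scale, the two theories are the same for every operator. Namely, if $\alpha>1/p$, then
\begin{quote}
\emph{\eqref{one} implies \eqref{two} whenever $[w,\si]_{\sep,b}<\infty$ for some $b>p\alpha-1$.}
\end{quote}
No kernel, linearity or sparse bound is assumed. Together with the easy converse, this shows that the infima of the admissible exponents $\alpha>1/p$ and $b>0$ satisfy
\begin{equation}\label{crit}
b_p(T)=p\,\alpha_p(T)-1
\end{equation}
for each $T$. More generally, we convert any mixed $A_p$--$A_\infty$ bound into a bump theorem, and we show that \eqref{one} improves by itself, with no loss, to a two-weight mixed bound. For Calder\'on--Zygmund operators we recover the logarithmic theorem of \cite{CRV}. Other consequences are the critical bump exponent of the Littlewood--Paley square function for $p\le2$ and a separated bump theorem for the Carleson operator. Finally, we construct an operator with a linear $A_2$ bound for which the full separated bump conjecture fails.

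The proof combines a quantitative form of Neugebauer's theorem with a decomposition of a pair with logarithmic bumps into pairs with power bumps. Section 2 collects the standard tools, and these two ingredients are proved in Section 3. The main theorems are in Section 4, their applications in Section 5, and the counterexample in Section 6.

The constants in $\lesssim$ and $\simeq$ may depend on $n$, $p$, $T$ and the fixed parameters of a statement, but never on the weights.

\section{Standard reductions}
The operator $T$ is defined on the space $L_c^\infty$ of bounded compactly supported functions. A weight is a non-negative locally integrable function, $M$ is the uncentered maximal operator over cubes, and $\|f\|_{r,Q}=(|f|^r)_Q^{1/r}$. We use the following facts.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item Let $\cN(w,\si)$ be the best constant in \eqref{two} over all $f$ with $f\si\in L_c^\infty$. Thus $\|T\|_{L^p(v)}=\cN(v,v')$. The quantity $\cN$ increases in each weight, and $\cN(aw,b\si)=a^{1/p}b^{1/p'}\cN(w,\si)$. In Sections 2 and 3 we assume that $\cN(1,1)<\infty$.

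\item The \emph{restriction} of $(w,\si)$ to a measurable rectangle $Y\times X\subset\R^n\times\R^n$ is the pair $(w\chi_Y,\si\chi_X)$. If $Y_k$ and $X_k$ increase to $\R^n$, then the $L^p$ boundedness of $T$ and Fatou's lemma give
\begin{equation}\label{lim}
\cN(w,\si)=\sup_k\cN(w\chi_{Y_k},\si\chi_{X_k}).
\end{equation}
Bump conditions pass to restrictions. Hence it is enough to consider \emph{elementary} weights, that is, weights in $L_c^\infty$ whose non-zero values are bounded away from zero.

\item A countable collection $\{Y_i\times X_i\}$ is a \emph{$\kappa$-family} if $\sum\chi_{Y_i}\le\kappa$ and $\sum\chi_{X_i}\le\kappa$. In this case H\"older's inequality gives
\begin{equation}\label{diag}
\Big\|\sum_i\chi_{Y_i}|T(f\si\chi_{X_i})|\Big\|_{L^p(w)}\le\kappa\sup_i\cN(w\chi_{Y_i},\si\chi_{X_i})\|f\|_{L^p(\si)}.
\end{equation}

\item Let $[v]_{A_\infty}=\sup_Qv(Q)^{-1}\int_QM(v\chi_Q)$. By \cite{HP}, $[v]_{A_\infty}+[v']_{A_\infty}^{p-1}\lesssim[v]_{A_p}$, and for some $c_n\ge1$,
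\begin{equation}\label{rh}
\|v\|_{1+1/\la,Q}\le2v_Q\qquad\text{if }\la=c_n[v]_{A_\infty}.
\end{equation}
Conversely, for $\la,H\ge1$,
\begin{equation}\label{hr}
\|v\|_{1+1/\la,Q}\le Hv_Q\ \text{ for all }Q\quad\Longrightarrow\quad[v]_{A_\infty}\lesssim\la\log(eH).
\end{equation}
Indeed, $\int_QM(v\chi_Q)\lesssim\int_Qv\log(e+v/v_Q)$. By Jensen's inequality for the measure $v\,dx/v(Q)$, the last integral is at most $\la\log(e+H^2)v(Q)$.

\item For $\la,\mu\ge1$ define the tail averages and their profile by
$$w_{Q,\la}=\sup_{\substack{E\subseteq Q\\ |E|\le2^{1-\la}|Q|}}\frac{w(E)}{|Q|},\qquad
B_{w,\si}(\la,\mu)=\sup_Q(w_{Q,\la})^{1/p}(\si_{Q,\mu})^{1/p'}.$$
The profile decreases in $\la$ and $\mu$, and $B_{w,\si}(1,1)=[w,\si]_{A_p}^{1/p}$. By \eqref{rh} and H\"older's inequality,
\begin{equation}\label{tail1}
v_{Q,\la}\lesssim2^{-c\la/[v]_{A_\infty}}v_Q.
\end{equation}
If $A(t)=t\psi(t)$, then splitting $w$ at the height $2^{\la/2}\|w\|_{A,Q}$ gives
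\begin{equation}\label{tail2}
w_{Q,\la}\lesssim\big(2^{-\la/2}+\psi(2^{\la/2})^{-1}\big)\|w\|_{A,Q}.
\end{equation}

\item There are $3^n$ dyadic lattices such that every cube $Q_0$ lies in a cube $Q$ from one of them with $|Q|\lesssim|Q_0|$, see \cite{LN}.
\end{list}

\section{Auxiliary propositions}
In this section the given weights are always elementary. We begin with a quantitative version of the insertion theorem of \cite{N}. The last step of its proof, averaging logarithms over translated lattices, is an idea from \cite{GJ,PWX}.

\begin{prop}\label{ins}
Let $\la,\mu\ge1$ and $K=\max(\la,\mu^{p-1})$. Assume that
\begin{equation}\label{pb}
\sup_Q\|w\|_{1+1/\la,Q}\|\si\|_{1+1/\mu,Q}^{p-1}\le K\quad\text{and}\quad w\si^{p-1}\le1\ \text{ a.e.}
\end{equation}
Then there is a weight $v$ such that $w\le v$, $\si\le v'$ and
$$[v]_{A_p}\lesssim K,\qquad[v]_{A_\infty}\lesssim\la\log(e\la\mu),\qquad[v']_{A_\infty}\lesssim\mu\log(e\la\mu),$$
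with constants depending only on $n$ and $p$.
\end{prop}

\begin{proof}
Put $r=1+1/\la$, $W_Q=\|w\|_{r,Q}$ and $S_Q=\|\si\|_{1+1/\mu,Q}$. Since $K\le\la\mu^{p-1}$, the interval
$$I_Q=\big[W_Q/\la,\ (\mu/S_Q)^{p-1}\big]$$
is non-empty. Choose $m$ so large that $1\in I_Q$ whenever the side length $\ell(Q)$ is at least $2^m$.

For $t\in[0,2^m)^n$ let $\mathscr D_t$ be the standard dyadic grid translated by $t$. We define numbers $h_P\in I_P$, $P\in\mathscr D_t$, from the top down. If $\ell(P)\ge2^m$, set $h_P=1$. Otherwise let $h_P$ be the point of $I_P$ nearest to $h_{\widehat P}$, where $\widehat P$ is the parent of $P$. Then
\begin{equation}\label{lazy}
h_P\le\max(h_{\widehat P},W_P/\la),\qquad h_P^{1-p'}\le\max(h_{\widehat P}^{1-p'},S_P/\mu).
\end{equation}
Since $W_P\le2^nW_{\widehat P}$, $S_P\le2^nS_{\widehat P}$ and $h_{\widehat P}\in I_{\widehat P}$, it follows that
\begin{equation}\label{lip}
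2^{-np}\le h_P/h_{\widehat P}\le2^{np}.
\end{equation}

Let $h(x)$ be the upper limit of $h_P$ as $P\in\mathscr D_t$ shrinks to $x$, and set
$$v_t=\min\big(\max(h,w),\si^{1-p}\big).$$
As $w\le\si^{1-p}$, we have $w\le v_t\le h+w$ and $\si\le v_t'\le h^{1-p'}+\si$. By \eqref{lazy}, $v_t$ is bounded above and below uniformly in $t$, and
$$h\le h_P+\la^{-1}M(w^r\chi_P)^{1/r}\quad\text{on }P.$$
Put $r_1=1+\frac1{2\la}$ and $s_1=1+\frac1{2\mu}$. Since $1-r_1/r\ge\frac1{4\la}$, Kolmogorov's inequality gives $\|M(w^r\chi_P)^{1/r}\|_{r_1,P}\lesssim\la W_P$. The same argument applies to $h^{1-p'}$, and therefore
\begin{equation}\label{dy}
\|v_t\|_{r_1,P}\lesssim h_P+W_P,\qquad\|v_t'\|_{s_1,P}^{p-1}\lesssim h_P^{-1}+S_P^{p-1}\qquad(P\in\mathscr D_t).
\end{equation}

Now fix an arbitrary cube $Q$, with $2^{k-1}<\ell(Q)\le2^k$. It meets at most $2^n$ cubes of $\mathscr D_t$ of side $2^k$, all contained in $5Q$. Let $j(t)$ be the least $j\ge0$ such that either $k+j\ge m$ or $Q$ lies in a single cube of $\mathscr D_t$ of side $2^{k+j}$. For any two cubes $P,P'$ of side $2^k$ meeting $Q$, \eqref{lip} and \eqref{pb} give
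\begin{align*}
(h_P+W_P)(h_{P'}^{-1}+S_{P'}^{p-1})&\le\frac{h_P}{h_{P'}}(1+\la+\mu^{p-1})+CW_{5Q}S_{5Q}^{p-1}\\
&\lesssim2^{2npj(t)}K.
\end{align*}
By \eqref{dy}, the same bound holds for $\|v_t\|_{r_1,Q}\|v_t'\|_{s_1,Q}^{p-1}$.

Choose $t$ uniformly at random. Then $\mathbb P(j(t)>j)\le n2^{-j}$, so $\mathbb Ej(t)\lesssim1$. Set $v=\exp\mathbb E\log v_t$. Then $w\le v$ and $\si\le v'$. By Jensen's inequality,
$$\|v\|_{r_1,Q}\|v'\|_{s_1,Q}^{p-1}\le\exp\mathbb E\log\big(\|v_t\|_{r_1,Q}\|v_t'\|_{s_1,Q}^{p-1}\big)\lesssim K.$$
In particular, $[v]_{A_p}\lesssim K$. Since $v_Q(v'_Q)^{p-1}\ge1$, we also get $\|v\|_{r_1,Q}\lesssim Kv_Q$ and $\|v'\|_{s_1,Q}\lesssim K^{p'-1}v'_Q$. It remains to apply \eqref{hr}.
\end{proof}

Let $\Gamma(\la,\mu)$ be the supremum of $K^{-1/p}\cN(w,\si)$ over all pairs satisfying \eqref{pb}. Since $\cN(w,\si)\le\|T\|_{L^p(v)}$, Proposition \ref{ins} turns one-weight estimates into bounds for $\Gamma$. We next estimate $\cN$ in terms of $\Gamma$.

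\begin{prop}\label{height}
Let $\la,\mu\ge L\ge1$. Assume that $w\si=0$ a.e., $[w,\si]_{A_p}\le1$, and
$$w^{1/p}(M\si)^{1/p'}\le2^{\kappa\la},\qquad(Mw)^{1/p}\si^{1/p'}\le2^{\kappa\mu}\quad\text{a.e.}$$
Then $\cN(w,\si)\le C_\kappa\Gamma(\la,\mu)\big(B_{w,\si}(1,1)+2^{-L}\big)$.
\end{prop}

\begin{proof}
Fix $Q$ with $a=(w_Q)^{1/p}(\si_Q)^{1/p'}>0$. Almost everywhere on $Q$ we have $(w/w_Q)^{1/p}\le2^{\kappa\la}/a$ and $(\si/\si_Q)^{1/p'}\le2^{\kappa\mu}/a$. Since $a\le1$,
$$\|w\|_{1+1/\la,Q}^{1/p}\|\si\|_{1+1/\mu,Q}^{1/p'}\le4^{\kappa}a^{1-\frac1{\la+1}-\frac1{\mu+1}}\le4^\kappa a^{1-\frac2{L+1}}\le4^{\kappa+1}(a+2^{-L}).$$
Multiply $w$ by a constant so that the supremum in \eqref{pb} equals $K$. The second condition in \eqref{pb} holds because $w\si=0$, and the claim follows by homogeneity.
\end{proof}

A restriction $(u,\tau)$ of $(w,\si)$ is called an \emph{$N$-block} if
$$2^N\le u(y)^{1/p}\tau(x)^{1/p'}\le2^{4N}\quad\text{whenever }u(y)\tau(x)\ne0.$$

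\begin{prop}\label{blocks}
Let $[w,\si]_{A_p}\le1$. Then
\begin{equation}\label{sumN}
\cN(w,\si)\lesssim\cN(1,1)+\sum_{N=1,2,4,\dots}\ \sup_{N\text{-blocks}}\cN(u,\tau).
\end{equation}
Every $N$-block satisfies $u\tau=0$ a.e. and
\begin{gather}
B_{u,\tau}(\la,\mu)\le\max\big(B_{w,\si}(N,\mu),B_{w,\si}(\la,N)\big),\label{thin}\\
\cN(u,\tau)\lesssim\Gamma(N,N)\big(B_{w,\si}(N,1)+B_{w,\si}(1,N)+2^{-N}\big).\label{sym}
\end{gather}
\end{prop}

\begin{proof}
Let $Y_k=\{2^k\le w^{1/p}<2^{k+1}\}$ and $X_l=\{2^l\le\si^{1/p'}<2^{l+1}\}$. Only finitely many of these sets are non-empty. We group the rectangles $Y_k\times X_l$, and use sublinearity and \eqref{diag}. The rectangles with $k+l=m\le0$ form a $1$-family and contribute at most $2^{m+2}\cN(1,1)$, which is summable in $m$.

For $k+l\ge1$ put $s_m=\lfloor k/2^m\rfloor+\lfloor l/2^m\rfloor$. Then $s_0\ge1$, $s_m\le0$ for large $m$, and $2s_{m+1}\le s_m\le2s_{m+1}+2$. Hence there is exactly one $m\ge0$ with $s_m\ge1>s_{m+1}$, and for it $s_m\in\{1,2\}$. With $N=2^m$, this condition depends only on $\lfloor k/N\rfloor$ and $\lfloor l/N\rfloor$. Thus $\{k+l\ge1\}$ is partitioned into dyadic squares, and $N\le k+l\le4N-2$ on a square of side $N$. Each such square defines an $N$-block, and the blocks with given $N$ and $s_m$ form a $1$-family. This proves \eqref{sumN}.

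By the differentiation theorem $w\si^{p-1}\le1$ a.e., so $u\tau=0$ a.e. Let $\beta_1$ and $\beta_2$ be the proportions of a cube $Q$ occupied by $\{u>0\}$ and $\{\tau>0\}$. Then $2^N\beta_1^{1/p}\beta_2^{1/p'}\le1$, so $\min(\beta_1,\beta_2)\le2^{-N}$. Therefore $u_Q\le w_{Q,N}$ or $\tau_Q\le\si_{Q,N}$, which gives \eqref{thin}. Finally, \eqref{sym} follows from \eqref{thin} and Proposition \ref{height} with $\la=\mu=L=N$.
\end{proof}

Estimate \eqref{sym} treats the two weights alike, which is enough for power bounds in $L^2$. In general the blocks must be decomposed further. Given a $\kappa$-family $\cR$, we say that the restriction to $Y\times X$ is \emph{inside} $\cR$ if $Y\times X$ lies in one member of $\cR$. We say that it is \emph{outside} $\cR$ if $Y\times X$ is disjoint from all members.

\begin{prop}\label{split}
Let $\cR_0,\dots,\cR_I$ be $\kappa$-families with $\cR_I=\{\R^n\times\R^n\}$, and let $\cR_{-1}=\emptyset$. Let $\cN_i$ be the supremum of $\cN$ over the restrictions of $(w,\si)$ which are inside one of $\cR_{i-1},\cR_i$ and outside the other. Then $\cN(w,\si)\le C_\kappa\sum_{i=0}^I\cN_i$.
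\end{prop}

\begin{proof}
Each point belongs to finitely many sides of the rectangles, so by \eqref{lim} we may assume that the families are finite. Let $e_i(y,x)$ be the indicator of the union of $\cR_i$. Then
\begin{equation}\label{tel}
1=\sum_{i=0}^I\big(e_i(1-e_{i-1})-e_{i-1}(1-e_i)\big).
\end{equation}

Consider one family $\{Y_R\times X_R\}$, whose union has indicator $e$. For a non-empty set $S$ of indices, let $Y_S=\bigcap_{R\in S}Y_R$ and $X_S=\bigcap_{R\in S}X_R$. These sets form a $2^\kappa$-family, and
$$e(y,x)=\sum_S(-1)^{|S|+1}\chi_{Y_S}(y)\chi_{X_S}(x).$$
For $1-e$ we use the usual random decoupling. Let $\omega$ be a uniformly distributed set of indices, and put $Y^\omega=\R^n\setminus\bigcup_{R\notin\omega}Y_R$ and $X^\omega=\R^n\setminus\bigcup_{R\in\omega}X_R$. The rectangle $Y^\omega\times X^\omega$ is disjoint from all members of the family. With $a=\sum\chi_{Y_R}\le\kappa$ and $b=\sum\chi_{X_R}\le\kappa$, we have
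$$1-e(y,x)=2^{a(y)}2^{b(x)}\,\mathbb E\,\chi_{Y^\omega}(y)\chi_{X^\omega}(x).$$

Substitute these formulas into \eqref{tel}, multiply by $f(x)\si(x)$ and apply $T$ in $x$. As $y$ varies, only finitely many linear combinations occur. Hence, by sublinearity, $|T(f\si)|$ is bounded a.e. by a sum of terms
$$2^\kappa\,\mathbb E\sum_S\chi_{Y_S\cap Y^\omega}\big|T(2^bf\si\chi_{X_S\cap X^\omega})\big|,$$
two for each $i$. Here $S$ refers to one of $\cR_{i-1},\cR_i$, while $\omega$ and $b$ refer to the other. An application of \eqref{diag} finishes the proof.
\end{proof}

The last proposition constructs the families. Inside them the pointwise hypothesis of Proposition \ref{height} holds, and outside them essentially only the tails of $w$ remain.

\begin{prop}\label{stop}
There are $\kappa\ge4$ and $c_0$, depending only on $n$ and $p$, with the following property. Assume that
$$[w,\si]_{A_p}\le1,\qquad\|w\|_\infty^{1/p}\|\si\|_\infty^{1/p'}\le2^{4N},\qquad c_0\log(eN)\le L\le N,$$
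where $N\ge1$. Then there is a $\kappa$-family $\cR$ such that
\begin{enumerate}
\item[(i)] every restriction $(u,\tau)$ inside $\cR$ satisfies $u^{1/p}(M\tau)^{1/p'}\le2^{\kappa L}$;
\item[(ii)] every restriction $(u,\tau)$ outside $\cR$ satisfies
$$B_{u,\tau}(1,\mu)\le C_{n,p}\big(B_{w,\si}(L,\mu)+2^{-L}\big)\qquad(\mu\ge1).$$
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that both weights are non-zero. Fix an integer $k\ge2+6p+6p'$ and one of the $3^n$ lattices; the cubes $P,Q,R$ below belong to it. Put $s_P=\si_{3P}$, so that $(w_P)^{1/p}s_P^{1/p'}\lesssim1$. Define $\theta$ by $\|w\|_\infty^{1/p}\theta^{1/p'}=2^{-L}$, and call $P$ \emph{heavy} if $s_P>\theta$. We have $\|\si\|_\infty\le2^{5p'N}\theta$. Integrating the weak $(1,1)$ inequality over the levels between $\theta$ and $\|\si\|_\infty$, we obtain for large $c_0$
\begin{equation}\label{logN}
\int_{\{M(\si\chi_{3Q})>\theta\}}M(\si\chi_{3Q})\le CN\si(3Q)\le2^{L/2}s_Q|Q|.
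\end{equation}

We stop when the averages of $\si$ drop. The initial stopping cubes are the maximal heavy cubes. The children of a stopping cube $R$ are the maximal heavy cubes $P\subsetneq R$ such that
$$s_P<2^{-L}s_{P'}\quad\text{for some }P'\text{ with }P\subset P'\subseteq R.$$
On such a child $M(\si\chi_{3R})>2^Ls_P$. So, by \eqref{logN}, the sum of $s_P|P|$ over the children of $R$ is at most $2^{-L/2}s_R|R|$. Let $\mathcal G(R)$ be the $k$-th generation of stopping descendants of $R$.

Let $Q$ be heavy and let $R$ be the smallest stopping cube containing it. By the minimality of $R$,
\begin{equation}\label{nodrop}
s_{P}\le2^Ls_Q\qquad(Q\subseteq P\subseteq R).
\end{equation}
The children of $R$ which meet $Q$ lie in $Q$, and by \eqref{logN} the sum of $s_P|P|$ over them is at most $2^{L/2}s_Q|Q|$. Passing through $k-1$ further generations gives
\begin{equation}\label{mass}
\sum_{P\in\mathcal G(R),\,P\subset Q}s_P|P|\le2^{-(k-2)L/2}s_Q|Q|\le2^{-3(p+p')L}s_Q|Q|.
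\end{equation}

For a stopping cube $R$ define
\begin{align*}
X_R&=R\setminus\bigcup_{P\in\mathcal G(R)}P,\\
Z_R&=\{y:w(y)^{1/p}s_P^{1/p'}>2^{-L}\text{ for some }P\text{ with }y\in P\subseteq R\},\\
Y_R&=\Big\{y\in Z_R\setminus\bigcup_{P\in\mathcal G(R)}Z_P:\ w(y)^{1/p}M(\si\chi_R)(y)^{1/p'}\le2^{kL}\Big\}.
\end{align*}
A point lies in $X_R$ only if $R$ is among the $k$ smallest stopping cubes containing it. Since $Z_R$ increases with $R$, a point $y$ lies in $Y_R$ only if $R$ is among the $k$ smallest stopping cubes with $y\in Z_R$. Hence the rectangles $Y_R\times X_R$ from all $3^n$ lattices form a $\kappa$-family $\cR$ with $\kappa=3^nk$. Property (i) is immediate.

To prove (ii), take any cube $Q_0$ and a lattice cube $Q\supset Q_0$ with $|Q|\lesssim|Q_0|$. If $Q$ is not heavy, then $(w_{Q_0})^{1/p}(\si_{Q_0})^{1/p'}\lesssim2^{-L}$, as required. Otherwise let $R$ be as above. Since the restriction is outside $\cR$, either $\tau=0$ on $X_R$ or $u=0$ on $Y_R$. In the first case \eqref{mass} gives $\tau_{Q_0}\lesssim2^{-p'L}s_Q$, and so $(u_{Q_0})^{1/p}(\tau_{Q_0})^{1/p'}\lesssim2^{-L}$.

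Suppose that $u=0$ on $Y_R$. Put $\xi=w^{1/p}s_Q^{1/p'}$ and
$$E=\{y\in Q:\xi(y)>2^{2L}\},\qquad G=\{y\in Q\setminus Y_R:2^{-L}<\xi(y)\le2^{2L}\}.$$
Since $(\xi^p)_Q\lesssim1$, we have $|E|\le2^{-L}|Q_0|$ if $c_0$ is large. We claim that
\begin{equation}\label{G}
|G|\lesssim2^{-3pL}|Q|.
\end{equation}
As $G\subset Z_R$, a point $y\in G$ fails to be in $Y_R$ for one of two reasons.

The first is that the last inequality in the definition of $Y_R$ fails. Then $M(\si\chi_R)(y)>2^{(k-2)p'L}s_Q\ge2^{3pL}s_Q$. By \eqref{nodrop},
$$M(\si\chi_R)(y)\lesssim\sup_{y\in P\subseteq R}s_P\le\max\big(2^Ls_Q,M(\si\chi_{3Q})(y)\big).$$
Thus, for large $c_0$, $M(\si\chi_{3Q})(y)\gtrsim2^{3pL}s_Q$. By the weak $(1,1)$ inequality, the set of such $y$ has measure $\lesssim2^{-3pL}|Q|$.

The second is that $y\in Z_P$ for some $P\in\mathcal G(R)$ with $P\subset Q$. Since $\xi(y)\le2^{2L}$, we then have $M(\si\chi_{3P})(y)>2^{-3p'L}s_Q$. By the weak $(1,1)$ inequality and \eqref{mass}, these points also fill a set of measure $\lesssim2^{-3pL}|Q|$. This proves \eqref{G}.

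It follows that
$$\int_{Q\setminus(Y_R\cup E)}\xi^p\le2^{-pL}|Q|+2^{2pL}|G|\lesssim2^{-pL}|Q|.$$
Hence $u_{Q_0}\le w_{Q_0,L}+C2^{-pL}s_Q^{1-p}$. Since $\tau_{Q_0,\mu}\le\si_{Q_0,\mu}\lesssim s_Q$, we obtain (ii).
\end{proof}

\section{Main results}
\begin{theorem}\label{mr1}
Let $T$ be a sublinear operator, $1<p<\infty$ and $a>0$. Assume that
\begin{equation}\label{h1}
\|T\|_{L^p(v)}^p\lesssim[v]_{A_p}^{1+a}\qquad(v\in A_p).
\end{equation}
Then for every $b>a$ and all weights $w,\si$,
\begin{equation}\label{c1}
\cN(w,\si)^p\lesssim[w,\si]_{\sep,b}.
\end{equation}
Moreover, for all $w,\si\in A_\infty$,
\begin{equation}\label{c2}
\cN(w,\si)^p\lesssim[w,\si]_{A_p}\big([w]_{A_\infty}+[\si]_{A_\infty}^{p-1}\big)^a.
\end{equation}
Conversely, if \eqref{c1} holds for some $b>0$ and all weights, then \eqref{h1} holds with $a=b$.
\end{theorem}

For the general statement, given $\Phi:[1,\infty)^2\to[1,\infty)$ and $\gamma\ge0$, define the bump constant
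$$[w,\si]_{\Phi,\gamma}=\sup_{\la,\mu\ge1}\Phi(\la,\mu)\log^\gamma(e\la\mu)\,B_{w,\si}(\la,\mu).$$

\begin{theorem}\label{mr2}
Let $T$ be a sublinear operator and $1<p<\infty$. Let $\Phi$ be non-decreasing in each variable, with $\Phi(t\la,t\mu)\le t^d\Phi(\la,\mu)$ for $t\ge1$. If
\begin{equation}\label{h2}
\|T\|_{L^p(v)}\lesssim[v]_{A_p}^{1/p}\Phi([v]_{A_\infty},[v']_{A_\infty})\qquad(v\in A_p),
\end{equation}
then for every $\gamma>2d+3$ and all weights $w,\si$,
\begin{equation}\label{c3}
\cN(w,\si)\lesssim[w,\si]_{\Phi,\gamma}.
\end{equation}
Conversely, \eqref{c3} with $\gamma=0$ implies \eqref{h2}.
\end{theorem}

\begin{remark}\label{r1}
By \eqref{tail2}, sums in \eqref{h2} lead to separated bumps and products to joint bumps. Let $A_1(t)=t\log^{ps+\e}(e+t)$ and $A_2(t)=t\log^{p'r+\e}(e+t)$, where $s,r\ge0$ and $\e>0$. For $\Phi=\la^s+\mu^r$, inequality \eqref{two} holds if
$$\sup_Q\|w\|_{A_1,Q}(\si_Q)^{p-1}<\infty\quad\text{and}\quad\sup_Qw_Q\|\si\|_{A_2,Q}^{p-1}<\infty.$$
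For $\Phi=\la^s\mu^r$, it holds if $\sup_Q\|w\|_{A_1,Q}\|\si\|_{A_2,Q}^{p-1}<\infty$.
\end{remark}

\begin{remark}
One cannot take $b=a$ in \eqref{c1} or $\gamma=0$ in \eqref{c3}, see Proposition \ref{ex}. On the Orlicz scale, the factor $\log^\gamma(e\la\mu)$ corresponds to a power of $\log\log t$. We do not claim that $2d+3$ is optimal.
\end{remark}

\begin{proof}[Proof of Theorem \ref{mr2}]
For the converse, observe that $\Phi(\la,\mu)\le(1+\la/x+\mu/y)^d\Phi(x,y)$. Taking $x=[v]_{A_\infty}$, $y=[v']_{A_\infty}$ and using \eqref{tail1}, we see that $[v,v']_{\Phi,0}$ is bounded by the right-hand side of \eqref{h2}.

Assume now \eqref{h2}. Then $\cN(1,1)<\infty$, and by Proposition \ref{ins},
\begin{equation}\label{gam}
\Gamma(\la,\mu)\lesssim\Phi(\la,\mu)\log^d(e\la\mu).
\end{equation}
We may suppose that $w,\si$ are elementary and $[w,\si]_{\Phi,\gamma}\le1$, so that $[w,\si]_{A_p}\le1$. Write $\ell=\log(eN)$. By \eqref{sumN}, it suffices to show that every $N$-block $(w_0,\si_0)$ satisfies
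\begin{equation}\label{goal}
\cN(w_0,\si_0)\lesssim\ell^{2d+2-\gamma}+\ell^{d+2}N^{-1},
\end{equation}
since the right-hand side is summable over $N=2^m$. By \eqref{thin} and the monotonicity of $\Phi$,
\begin{equation}\label{gain}
\Phi(\la,\mu)B_{w_0,\si_0}(\la,\mu)\le\ell^{-\gamma}\qquad(1\le\la,\mu\le N).
\end{equation}

Take $\kappa$ and $c_0$ which serve in Proposition \ref{stop} for both $p$ and $p'$. Let $L_0$ be the least power of two with $L_0\ge\max(c_0,2d+2)\ell$. Then $2\le L_0\lesssim\ell$ and $2^{-L_0}\le N^{-d-1}$. The inequality $L_0>N$ holds for only finitely many $N$, and for these \eqref{goal} follows from \eqref{sym}. Otherwise put $L_i=2^iL_0$ for $0\le i\le I$, where $L_I=N$. Put also $\la_0=1$ and $\la_i=L_{i-1}$ for $i\ge1$.

For $i<I$ let $\cR_i$ be the family given by Proposition \ref{stop} for $(w_0,\si_0)$ and $L=L_i$. Let $\cR_I=\{\R^n\times\R^n\}$; it has property (i) with $L=N$ by the definition of a block. By Proposition \ref{split}, $\cN(w_0,\si_0)\lesssim\sum_i\sup\cN(u,\tau)$, where the restrictions in the $i$-th supremum satisfy
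$$u^{1/p}(M\tau)^{1/p'}\le2^{\kappa L_i},\qquad B_{u,\tau}(1,\mu)\lesssim B_{w_0,\si_0}(\la_i,\mu)+2^{-L_0}\quad(\mu\ge1).$$

Fix such a pair. Proposition \ref{stop} does not involve $T$, so we may apply it to $(\tau,u)$ with $p'$ in place of $p$ and transpose the resulting rectangles. Using Proposition \ref{split} again, we get $\cN(u,\tau)\lesssim\sum_j\sup\cN(u_1,\tau_1)$. The restrictions of $(u,\tau)$ in the $j$-th supremum satisfy
\begin{gather*}
u_1^{1/p}(M\tau_1)^{1/p'}\le2^{\kappa L_i},\qquad(Mu_1)^{1/p}\tau_1^{1/p'}\le2^{\kappa L_j},\\
B_{u_1,\tau_1}(1,1)\lesssim B_{u,\tau}(1,\la_j)+2^{-L_0}\lesssim B_{w_0,\si_0}(\la_i,\la_j)+2^{-L_0}.
\end{gather*}
Also $u_1\tau_1=0$ a.e. Therefore Proposition \ref{height} yields
$$\cN(w_0,\si_0)\lesssim\sum_{i,j=0}^I\Gamma(L_i,L_j)\big(B_{w_0,\si_0}(\la_i,\la_j)+N^{-d-1}\big).$$
Since $L_i\le\min(N,L_0\la_i)$, \eqref{gam} gives
$$\Gamma(L_i,L_j)\lesssim\min\big(\ell^dN^d,\ \ell^{2d}\Phi(\la_i,\la_j)\big).$$
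There are $\lesssim\ell^2$ terms, so \eqref{goal} follows from \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr1}]
Assume \eqref{h1}, and write $K=\max(\la,\mu^{p-1})$ as before. By Proposition \ref{ins},
\begin{equation}\label{gam1}
\Gamma(\la,\mu)\lesssim K^{a/p}.
\end{equation}

We first prove \eqref{c2}. By \eqref{rh} and \eqref{lim}, it suffices to show that $\cN(w,\si)\lesssim K^{a/p}$ for elementary weights with
$$\sup_Q\|w\|_{1+1/\la,Q}\|\si\|_{1+1/\mu,Q}^{p-1}\le1.$$
Let $H=2K$, and apply Proposition \ref{split} with $I=1$ to the $3$-family
$$\cR_0=\big\{\{H^{-j-2}\le w\le H^{-j}\}\times\{H^j\le\si^{p-1}<H^{j+1}\}:j\in\mathbb Z\big\}.$$
We have $w\si^{p-1}\le1$ a.e., and $\cR_0$ covers all points $(x,x)$ with $K^{-1}<w(x)\si(x)^{p-1}\le1$. Hence, if $(u,\tau)$ is outside $\cR_0$, then $(Ku,\tau)$ satisfies \eqref{pb}, and $\cN(u,\tau)\le\Gamma(\la,\mu)\lesssim K^{a/p}$. If $(u,\tau)$ is inside $\cR_0$, then $u(y)\tau(x)^{p-1}\le H$ for all $x,y$. Such a pair has no non-trivial $N$-blocks with $2^N>H$. By Proposition \ref{blocks} and \eqref{gam1}, $\cN(u,\tau)$ is bounded by a power of $\log(eK)$, and so by a multiple of $K^{a/p}$. This proves \eqref{c2}.

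In particular, \eqref{h2} holds with $\Phi=K^{a/p}$. By \eqref{tail2},
$$B_{w,\si}(\la,\mu)^p\lesssim\min(\la^{-b},\mu^{-b(p-1)})[w,\si]_{\sep,b}=K^{-b}[w,\si]_{\sep,b}.$$
Thus $[w,\si]_{\Phi,\gamma}^p\lesssim[w,\si]_{\sep,b}$ for $b>a$ and any $\gamma$, and Theorem \ref{mr2} gives \eqref{c1}.

For the converse, let $A(t)=t\log^b(e+t)$. Since $A(t)\lesssim\la^b(t+t^{1+1/\la})$ for $\la\ge1$, \eqref{rh} implies $\|v\|_{A,Q}\lesssim[v]_{A_\infty}^bv_Q$. Hence
$$[v,v']_{\sep,b}\lesssim[v]_{A_p}\big([v]_{A_\infty}^b+[v']_{A_\infty}^{b(p-1)}\big)\lesssim[v]_{A_p}^{1+b},$$
and the theorem is proved.
\end{proof}

\section{Bump conditions for different operators}
\subsection{Operators with a linear $A_2$ bound}\label{lin}
Let $p=2$ and $\|T\|_{L^2(v)}\lesssim[v]_{A_2}$. Then $\Gamma(N,N)\lesssim N^{1/2}$, and Proposition \ref{blocks} gives
$$\cN(w,\si)\lesssim\sum_{m\ge0}2^{m/2}\big(B_{w,\si}(2^m,1)+B_{w,\si}(1,2^m)\big).$$
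By \eqref{tail2}, it follows that $\cN(w,\si)^2\lesssim[w,\si]_{\sep,A}$ already for
\begin{equation}\label{ll}
A(t)\simeq t\log(e+t)\big(\log\log(e^e+t)\big)^{2+\e}.
\end{equation}

For Calder\'on--Zygmund operators and any $p$, \eqref{h2} holds with $\Phi=\la^{1/p'}+\mu^{1/p}$ by \cite{HL}. Remark \ref{r1} then gives the logarithmic exponents $p-1+\e$ and $p'-1+\e$ of \cite{CRV}.

\subsection{Operators outside the Calder\'on--Zygmund class}
Let $S$ be the Littlewood--Paley square function on $\R$ with sharp cutoffs to the sets $2^k\le|\xi|<2^{k+1}$. For $1<p\le2$ the best exponent in \eqref{one} is $\frac3{2(p-1)}$, by \cite[Theorem 1.1]{L2}. Hence, by \eqref{crit},
$$b_p(S)=\tfrac32p'-1\qquad(1<p\le2).$$
That is, \eqref{c1} holds for $S$ when $b$ is above this value and fails when $b$ is below it.

Marcinkiewicz multipliers satisfy \eqref{one} with $\alpha=\frac{p'}2+\max(1,\frac1{p-1})$, by \cite[Theorem 1.2]{L2}. The Carleson operator satisfies it with $\alpha=\frac{\max(p,2)}{p-1}$, by \cite{DF}. So \eqref{c1} holds for these operators when
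$$b>\tfrac12pp'+\max(p,p')-1\qquad\text{and}\qquad b>p'\max(p,2)-1,$$
respectively. In $L^2$, separated $L(\log L)^{3+\e}$ bumps suffice in both cases. By \eqref{crit}, lowering these exponents is the same problem as lowering the one-weight exponents.

\subsection{Extrapolation of bump theorems}
Suppose that an operator satisfies \eqref{c1} with exponents $p_0$ and $b_0$. Then \eqref{one} holds at $p_0$ with $\alpha=(1+b_0)/p_0$. By sharp extrapolation \cite{DGPP}, it holds at every $p$ with $\alpha$ multiplied by $\max(1,\frac{p_0-1}{p-1})$. Therefore \eqref{c1} holds for every $1<p<\infty$ and
$$b>(1+b_0)\max(p/p_0,p'/p_0')-1.$$

\section{Remarks and complements}
\subsection{On the separated bump conjecture}
It is natural to ask whether a linear $A_2$ bound implies the separated bump theorem for every $A$ with $\int^\infty dt/A(t)<\infty$. It does not, so the theorem of \cite{Z} needs more information about the operator.

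\begin{prop}\label{ex}
Let $p=2$, and let $A(t)=t\psi(t)$ be a Young function with $\psi\ge1$ and $\psi(t)\simeq\log t\,\log\log t\,(\log\log\log t)^2$ for large $t$. There is a positive linear operator $T$ on $\R$ such that $\|T\|_{L^2(v)}\lesssim[v]_{A_2}$, while $\cN(w,\si)$ is unbounded on the set of pairs with $[w,\si]_{\sep,A}\le1$.
\end{prop}

\begin{proof}
We define weights $w_m,\si_m$ and operators $T_m$, all living on $[0,1]$. Fix a large $m_0$. For $2\le m\le m_0$ let $\si_m=\chi_{[0,1]}$, $w_m=0$ and $T_m=0$. For $m>m_0$ and $1\le l\le m/2$ put
$$\e_m=\frac1{m\log^2m},\quad k_l=\frac{c_m}{l^2},\quad r_l=\frac{2^{-l/2}}l,\quad\rho_l=2^{-2^{m-l}}r_l,$$
where $c_m\in[1/2,1]$ is chosen so that $\sum k_l=1$. Let $E=[0,2^{-m}]$ and $J_l=[r_l-\rho_l,r_l]$. These intervals are disjoint. Let $\phi_l$ be the increasing affine map of $J_l$ onto $[0,1]$, and set
\begin{gather*}
\si_m=\sum_l\frac{k_l}{\rho_l}\si_{m-l}\circ\phi_l,\qquad w_m=\e_m\chi_E+\sum_l\frac{\rho_l}{k_l}w_{m-l}\circ\phi_l,\\
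T_mF=\sum_l\frac{2^{(m-l)/2}}{r_l}\Big(\int_{J_l}F\Big)\chi_E+\sum_l\big(T_{m-l}(F\circ\phi_l^{-1})\big)\circ\phi_l.
\end{gather*}
By induction, $\int\si_m=1$, $\si_m\le2^{2^{m+1}}$ and $w_m\le1$. Hence also $\int w_m\le\e_m2^{-m}+\sum\rho_l\lesssim\e_m2^{-m}$.

\emph{The $A_2$ bound.} The operator $T_m$ is a sum of terms $F\mapsto2^{q/2}|I|^{-1}(\int_JF)\chi_{E'}$, where $I$ is an interval, $E',J\subset I$ and $|J|=2^{-2^q}|I|$. The terms coming from the copy of $T_{m-l}$ in $J_l$ have $q<m-l$. So, by induction, terms with the same $q$ have disjoint sets $J$ and disjoint sets $E'$. By \eqref{tail1},
$$\|T_m\|_{L^2(v)}\lesssim\sum_{q\ge0}2^{q/2}[v]_{A_2}^{1/2}2^{-c2^q/[v]_{A_2}}\lesssim[v]_{A_2}.$$

\emph{The bump condition.} We show that $\|w_m\|_{A,I}(\si_m)_I+(w_m)_I\|\si_m\|_{A,I}\le C$ for all $m$ and all intervals $I$. If $I$ meets at most one of $E,J_1,J_2,\dots$, this quantity is zero or equals the same quantity for an earlier pair, and induction applies. Otherwise let $l$ be the least index such that $I$ meets $J_l$. Then $|I|\gtrsim r_l$. We use the elementary fact that $0\le g\le H$ and $g_I\le a$ imply $\|g\|_{A,I}\le a\psi(H/a)$. Applying it to each $\si_m\chi_{J_j}$, $j\ge l$, and to $w_m$, we get
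$$\|\si_m\|_{A,I}\lesssim\sum_{j\ge l}\frac{k_j2^{m-j}}{r_l\e_m}\lesssim\frac{k_l2^{m-l}}{r_l\e_m},\qquad\|w_m\|_{A,I}\lesssim\frac{m^22^{-m}}{r_l}.$$
Also $(w_m)_I\lesssim\e_m2^{-m}/r_l$ and $(\si_m)_I\lesssim1/r_l$. Since $r_l^2\simeq k_l2^{-l}\gtrsim m^{-2}2^{-m/2}$, both products are bounded.

\emph{The lower bound.} Let $z_m=\int(T_m\si_m)^2w_m$. On $E$ we have $T_m\si_m=c_m2^{m/2}\sum_l1/l\gtrsim2^{m/2}\log m$. Therefore
$$z_m\ge\frac cm+\sum_lk_lz_{m-l}\qquad(m>m_0).$$
The function $g(m)=\log\log m$ satisfies $g(m)-\sum_lk_lg(m-l)\lesssim\sum_l\frac{lk_l}{m\log m}\lesssim\frac1m$. By induction, $z_m\ge c'(g(m)-g(m_0))$ for some $c'>0$, and so $z_m\to\infty$.

Choose $m_j$ with $z_{m_j}\ge16^j$ and set $T=\sum_{j\ge1}2^{-j}T_{m_j}$. By positivity, $\cN(w_{m_j},\si_{m_j})\ge2^j$. Dividing $w_{m_j}$ by a fixed constant finishes the proof.
\end{proof}

We do not know whether the exponent $2+\e$ in \eqref{ll} can be replaced by $1+\e$ for all operators with a linear $A_2$ bound.

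\subsection{The bumps of Rahm--Spencer and Lerner}
The conditions of \cite{RS,L3} involve only the averages $w_Q$ and $\si_Q$. For $p=2$ they read $\sup_Qw_Q\si_Q(\nu(w_Q)+\nu(\si_Q))<\infty$, where, for example, $\nu(t)=(1+|\log t|)^3$. These conditions also lie outside the reach of the $A_2$ bound. Indeed, let
$$TF=\Big(\int_0^{1/2}F(x)\log^{1/2}(1/x)\,dx\Big)\chi_{[1,2]}.$$
By \eqref{rh}, $\int_0^{1/2}v^{-1}\log(1/x)\,dx\lesssim[v]_{A_2}\int_0^2v^{-1}$, and so $\|T\|_{L^2(v)}\lesssim[v]_{A_2}$. Take $w=\chi_{[1,2]}$ and $\si(x)=x^{-1}\log^{-2}(1/x)\chi_{(0,1/2)}(x)$. Both averages are bounded on the intervals meeting both supports, so the above condition holds. However, \eqref{two} fails because $\int\si(x)\log(1/x)\,dx=\infty$.

\end{document}
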